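# A short proof of the particle approximation of transport distances with nonlinear mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Marino, Portinale and Radici proved that certain distances between configurations of ordered particles Γ-converge to the Wasserstein distance with concave mobility on the real line. They deduced that the associated minimising movement schemes converge. We give short, self-contained proofs of both theorems in full generality. The recovery sequence is explicit: it consists of slightly dilated cell averages of the quantile function of an arbitrary curve of finite action. No regularisation is needed.

## 1. Introduction

**Previous results.** Transport distances with concave mobility were introduced by Dolbeault, Nazaret and Savaré [DNS], and by Lisini and Marigonda [LM] for mobilities on a bounded interval. Motivated by the follow-the-leader approximation of conservation laws [DR], Di Marino, Portinale and Radici [DPR] defined particle versions of these distances. Their main theorem is the Γ-convergence of the particle distances (Theorem 1 below). Their second theorem is the convergence of the minimising movement, or JKO, schemes (Theorem 2).

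To my knowledge, theirs are the only proofs of these results. Recent related papers treat different questions. Caponi, Di Francesco and Radici [CDR] let the time step vanish at a fixed number of particles. Deng, Gangbo and Wang [DGW] treat internal energies for the linear mobility.

**What is new.** The contribution is a simpler proof of each of the three parts of the argument.

- *Upper bound.* In [DPR, §4, §5.1 and Appendix], a geodesic is mollified in space and time, cut off at moving quantiles and renormalised. The errors in action, distance and tails are estimated, and the resulting smooth flow is sampled. We dispense with this entire approximation theory. The discrete action is a power of the velocity times a weight. For dilated cell averages, the velocities converge in $L^p$, and the weights are bounded and converge almost everywhere because monotone functions are differentiable almost everywhere.
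- *Lower bound.* We keep the density and flux reconstruction of [DPR, §5.2], but apply the chain rule to the particles instead of differentiating the density. One total variation inequality then controls all errors. Discrete geodesics, Taylor expansions and the compactness theorem for measure-valued approximate solutions are not needed.
- *JKO schemes.* The three-region gluing construction of [DPR, §6.1] is replaced by two inequalities. Adding a fixed nondecreasing vector to a path does not increase its action, and the particle distances satisfy a Hölder estimate uniform in the number of particles. The resulting Proposition 6 holds for every exponent and needs no uniform moment bound.

**Credit for the ingredients.** Mass coordinates for weak solutions are classical [W]; see [DFR, §2.2] for the quantile form of the continuity equation with Lipschitz velocity. We prove the version we need in Lemma 3. Cell averages of quantile functions are a standard discretisation, used for example in [DGW]. Dilation as a way to avoid the maximal density appears in [LM] and [DPR, §6]. Spreading the particles apart is used in [CDR] to show that the quadratic particle distance is finite, with a bound that depends on the number of particles.

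No result of these papers is used below. We rely only on textbook real and functional analysis and basic facts about the usual Wasserstein distances.

## 2. Setting and statements

Fix $1<p<\infty$ and $M>0$. Let $m:[0,M]\to[0,\infty)$ be continuous and concave, with $m(0)=0$ and with $\theta(r)=m(r)/r$ bounded. Then $\theta$ extends to a continuous nonincreasing function on $[0,M]$. We assume $m\not\equiv0$; the trivial case $m\equiv0$ is treated at the end. The weight $w=\theta^{1-p}$ then satisfies
$$
w\ge w(0)>0,\qquad w\text{ is nondecreasing},\qquad w\text{ is finite and continuous on }[0,M). \tag{1}
$$
We allow $w(M)=\infty$, and use the conventions $0\cdot\infty=0$ and $0/0=0$.

### The continuous distance

For $r\in[0,M]$ and $j\in\mathbb R$, put
$$
\phi(r,j)=\frac{|j|^p}{m(r)^{p-1}}=\sup_{b\in\mathbb R}\Big\{pbj-(p-1)|b|^{p/(p-1)}m(r)\Big\},
$$
and put $\phi=\infty$ for other $r$. The second expression shows that $\phi$ is convex and lower semicontinuous. For functions $\rho,j$ on $\Omega=[0,1]\times\mathbb R$, define the action
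$$
\mathcal A(\rho,j)=\iint_\Omega\phi(\rho,j)\,d\xi\,dt .
$$
If the action is finite, then $j=0$ a.e. on $\{\rho=0\}$. So we can write $j=\rho v$, and
$$
\mathcal A(\rho,j)=\iint_\Omega|v|^p\,w(\rho)\,\rho\,d\xi\,dt. \tag{2}
$$

A *curve* from $\mu_0$ to $\mu_1$ is a Borel pair $(\rho,j)$ such that $j\in L^1(\Omega)$, each $\rho_t$ is a probability density bounded by $M$, $\mu_k=\rho_k\,d\xi$ for $k=0,1$, and
$$
\int\psi\rho_t\,d\xi-\int\psi\rho_0\,d\xi=\int_0^t\!\!\int\psi'j_s\,d\xi\,ds
\qquad\text{for all }t\in[0,1],\ \psi\in C_c^\infty(\mathbb R). \tag{3}
$$
Let $\mathbb W(\mu_0,\mu_1)^p$ be the infimum of $\mathcal A$ over such curves, with $\inf\emptyset=\infty$.

This is the distance $\mathbb W_{p,m}$ of [DPR], which is defined there through vaguely continuous measure-valued solutions of $\partial_t\rho+\partial_\xi j=0$. Indeed, such a solution with finite action has densities, with $\rho_t\le M$, for a.e. $t$. The bound on $\rho_t$ extends to all $t$ by continuity, and $j\in L^1$ by (1), (2) and Hölder's inequality. For $j\in L^1$, (3) is the usual integrated form of the distributional equation together with vague continuity.

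### The particle distance

Let
$$
K_N=\Big\{x\in\mathbb R^{N+1}:\ x_{i+1}-x_i\ge\frac1{NM}\ \text{ for }0\le i<N\Big\},
\qquad R_i(x)=\frac1{N(x_{i+1}-x_i)}\quad(i<N).
$$
For the last particle set $R_N(x)=\rho_N^*(x)$, where $\rho_N^*:K_N\to[0,M^*]$ is any continuous function and $M^*<M$ is independent of $N$. For a path $x\in W^{1,p}(0,1;K_N)$, put
$$
\mathcal A_N(x)=\int_0^1\frac1{N+1}\sum_{i=0}^N|\dot x_i|^p\,w(R_i(x))\,dt .
$$
Let $d_N(x,y)^p$ be the infimum of $\mathcal A_N$ over paths from $x$ to $y$. Reversing and concatenating paths shows that $d_N$ is symmetric and satisfies the triangle inequality.

There are two embeddings of $K_N$ into the space $\mathcal P$ of probability measures on $\mathbb R$:
$$
E_Nx=\frac1{N+1}\sum_{i=0}^N\delta_{x_i},\qquad
P_Nx=\sum_{i=0}^{N-1}R_i(x)\,\mathbf 1_{[x_i,x_{i+1})}\,d\xi .
$$
Let $\iota_N$ denote either one. Set $\mathbb W_N(\iota_Nx,\iota_Ny)=d_N(x,y)$, and set $\mathbb W_N=\infty$ on all other pairs of measures.

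### The theorems

Write $\mathcal P_q$ for the probability measures with finite $q$-th moment, and $W_q$ for the usual Wasserstein distance.

**Theorem 1** ([DPR, Theorem 3.1]). *For either embedding, the following hold.*

**(LI)** *If $\mu_k^N\to\mu_k$ vaguely in $\mathcal P$ for $k=0,1$, then*
$$\liminf_N\mathbb W_N(\mu_0^N,\mu_1^N)\ge\mathbb W(\mu_0,\mu_1).$$

**(LS)** *If $1\le q<\infty$ and $\mu_0,\mu_1\in\mathcal P_q$, there are $\mu_k^N\to\mu_k$ in $W_q$ such that*
$$\limsup_N\mathbb W_N(\mu_0^N,\mu_1^N)\le\mathbb W(\mu_0,\mu_1).$$

**Theorem 2** ([DPR, Theorem 3.2]). *Let $p=2$, $\tau>0$ and $1\le q<2$. Let $\mathcal F_N,\mathcal F:\mathcal P\to(-\infty,\infty]$ be $W_q$-lower semicontinuous and bounded below by $-C\int|\xi|^\sigma d\mu-D$, for fixed $C,D\ge0$ and $\sigma\in(0,2)$. Assume that $\mathcal F_N(\mu_N)\to\mathcal F(\mu)$ whenever $\mu_N\to\mu$ in $(\mathcal P_q,W_q)$. Let $\mu_N^{(0)}\in\iota_N(K_N)$ have bounded second moments and converge to $\mu^{(0)}$ in $W_q$. Put*
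$$
J_N=\mathcal F_N+\frac1{2\tau}\mathbb W_N(\mu_N^{(0)},\cdot)^2,\qquad
J=\mathcal F+\frac1{2\tau}\mathbb W(\mu^{(0)},\cdot)^2 .
$$

**(i)** *$J_N$ Γ-converges to $J$ in $(\mathcal P_q,W_q)$.*

**(ii)** *Suppose $J\not\equiv\infty$. For $n\ge1$, let $\mu_N^{(n)}$ minimise $\mathcal F_N+\frac1{2\tau}\mathbb W_N(\mu_N^{(n-1)},\cdot)^2$. Then, along a subsequence, $\mu_N^{(n)}\to\mu^{(n)}$ in $W_q$ for every $n$, where $\mu^{(n)}$ minimises $\mathcal F+\frac1{2\tau}\mathbb W(\mu^{(n-1)},\cdot)^2$.*

We have written out two conditions that are implicit in the statement in [DPR]. The lower bound on $\mathcal F_N$ is uniform in $N$, as required by the equicoercivity proposition used there. The condition $J\not\equiv\infty$ excludes the degenerate case in which every measure is a minimiser.

### Quantile notation

If $\mu$ has distribution function $F$, its quantile function is $X_\mu(z)=\inf\{\xi:F(\xi)\ge z\}$ for $z\in(0,1)$. It pushes Lebesgue measure forward to $\mu$, and $\xi<X_\mu(z)$ if and only if $F(\xi)<z$. Moreover $W_q(\mu,\nu)=\|X_\mu-X_\nu\|_q$, where $\|\cdot\|_q$ is the norm of $L^q(0,1)$; see [S, Chapter 2].

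Put $h=1/(N+1)$ and $I_i=[ih,(i+1)h)$. We identify a vector $x\in\mathbb R^{N+1}$ with the step function equal to $x_i$ on $I_i$. For $x\in K_N$, this step function agrees a.e. with the quantile function of $E_Nx$.

## 3. The upper bound

**Lemma 3.** *Let $(\rho,j)$ be a curve of finite action, with $j=\rho v$. Let $X_t$ be the quantile function of $\rho_t$, and put $r_t=\rho_t\circ X_t$ and $V_t=v_t\circ X_t$. Then:*

**(a)** *$\mathcal A(\rho,j)=\int_0^1\!\int_0^1|V|^p\,w(r)\,dz\,dt$. In particular, $V\in L^p((0,1)^2)$.*

**(b)** *For every $t$, all difference quotients of $X_t$ are at least $1/M$, and the pointwise derivative $X_t'$ equals $1/r_t$ a.e.*

**(c)** *For every $t$, $X_t=X_0+\int_0^tV_s\,ds$ a.e. on $(0,1)$.*

*Proof.* Part (a) is (2) after the substitution $\xi=X_t(z)$.

(b) The distribution function $F_t$ of $\rho_t$ is $M$-Lipschitz, and $F_t(X_t(z))=z$. This bounds the difference quotients. The identity $F_t'=\rho_t$ holds Lebesgue-a.e., hence $\rho_t\,d\xi$-a.e., hence at $X_t(z)$ for a.e. $z$. The monotone function $X_t$ is differentiable a.e., so the chain rule gives $r_tX_t'=1$ a.e.

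(c) By (3), the function $F_t-F_0+\int_0^tj_s\,ds$ has zero distributional derivative in $\xi$, so it is a.e. constant. The constant is zero, because $F_t-F_0$ vanishes at infinity and the last term is integrable. Also, $t\mapsto F_t(\xi)$ is continuous, since $\rho_t\,d\xi$ is a vaguely continuous family of atomless probability measures. Taking rational $t$ first, we conclude that for a.e. $\xi$,
$$
F_t(\xi)=F_0(\xi)-\int_0^tj_s(\xi)\,ds\qquad\text{for all }t. \tag{4}
$$
Next,
$$
X_t(z)-X_0(z)=\int_{\mathbb R}\big(\mathbf 1_{\{F_t(\xi)<z\}}-\mathbf 1_{\{F_0(\xi)<z\}}\big)\,d\xi .
$$
The integrand is integrable in $(\xi,z)$, since $\int|F_t-F_0|\,d\xi\le\|j\|_{L^1}$. Let $g\in C[0,1]$ have primitive $G$. Fubini's theorem, the chain rule applied to (4), and the substitution $\xi=X_s(z)$ give, in turn,
$$
\int_0^1g\,(X_t-X_0)\,dz
=\int_{\mathbb R}\big[G(F_0)-G(F_t)\big]\,d\xi
=\int_0^t\!\!\int_{\mathbb R}g(F_s)\,v_s\,\rho_s\,d\xi\,ds
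=\int_0^t\!\!\int_0^1g\,V_s\,dz\,ds .
$$
Since $g$ is arbitrary, (c) follows. ∎

The next lemma lets us treat both embeddings at once.

**Lemma 4.** *Let $1\le q<\infty$, $\mu\in\mathcal P_q$ and $x^N\in K_N$. For either embedding, $\iota_Nx^N\to\mu$ in $W_q$ if and only if $x^N\to X_\mu$ in $L^q$.*

*Proof.* This is clear for $E_N$. The quantile function $\tilde x$ of $P_Nx$ is piecewise affine, with $\tilde x(i/N)=x_i$. On $(\frac iN,\frac{i+1}N)\subset I_i\cup I_{i+1}$, both $x$ and $\tilde x$ take values in $[x_i,x_{i+1}]$. Hence, with $\delta=1/(2N)$ and for either choice $Q\in\{x,\tilde x\}$,
$$
\|x-\tilde x\|_q^q\le\frac1N\sum_{i<N}(x_{i+1}-x_i)^q\le2^{q+1}\int_0^{1-\delta}|Q(z+\delta)-Q(z)|^q\,dz .
$$
For the second inequality, note that $Q(z+\delta)-Q(z)\ge(x_{i+1}-x_i)/2$ on disjoint intervals of length $\delta$, one for each $i<N$. By continuity of translations, the right-hand side tends to zero along any $L^q$-convergent sequence $Q^N$. So if one of $x^N,\tilde x^N$ converges in $L^q$, the other converges to the same limit. ∎

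**Proof of (LS).** If $\mathbb W(\mu_0,\mu_1)=\infty$, take constant sequences. Otherwise, fix $\lambda>1$ and any curve $(\rho,j)$ of finite action from $\mu_0$ to $\mu_1$. We use the notation of Lemma 3. By part (c), every $X_t$ is integrable.

Let $\Pi_N$ be the operator that averages over each cell $I_i$. On each $L^a(0,1)$ with $1\le a<\infty$, it is a contraction and converges strongly to the identity. Define
$$
x^N(t)=\lambda\,\frac{N+1}{N}\,\Pi_NX_t . \tag{5}
$$

*Endpoints and velocities.* We have $x^N(k)\to\lambda X_k$ in $L^q$ for $k=0,1$. By Lemma 3(c), $x^N$ is a $W^{1,p}$ path and
$$
\dot x^N=\lambda\frac{N+1}N\,\Pi_NV\longrightarrow\lambda V\qquad\text{in }L^p((0,1)^2).
$$

*Weights.* Put $R^N(t,z)=R_i(x^N(t))$ for $z\in I_i$. If $z\in I_i$ with $i<N$, then
$$
\frac1{R^N(t,z)}=\frac\lambda h\int_{I_i}\frac{X_t(u+h)-X_t(u)}h\,du . \tag{6}
$$
By Lemma 3(b), this is at least $\lambda/M$. Therefore $x^N(t)\in K_N$ and $R^N\le\max(M/\lambda,M^*)<M$.

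If $X_t$ is differentiable at $z$, then $X_t(u)=X_t(z)+X_t'(z)(u-z)+o(h)$ uniformly for $|u-z|\le2h$. So (6) tends to $\lambda X_t'(z)$, and Lemma 3(b) gives $R^N\to r/\lambda$ a.e. By (1), the weights $w(R^N)$ are uniformly bounded and converge a.e. to $w(r/\lambda)\le w(r)$.

*Conclusion.* Since $|\dot x^N|^p\to\lambda^p|V|^p$ in $L^1$, dominated convergence gives
$$
\mathcal A_N(x^N)=\int_0^1\!\!\int_0^1|\dot x^N|^p\,w(R^N)
\ \longrightarrow\ \lambda^p\int_0^1\!\!\int_0^1|V|^p\,w(r/\lambda)\ \le\ \lambda^p\mathcal A(\rho,j).
$$
Now let $\lambda\downarrow1$ and $\mathcal A(\rho,j)\to\mathbb W(\mu_0,\mu_1)^p$, and take a diagonal sequence. We obtain $\bar x^N,\bar y^N\in K_N$ with
$$
\bar x^N\to X_{\mu_0},\quad\bar y^N\to X_{\mu_1}\quad\text{in }L^q,
\qquad\limsup_Nd_N(\bar x^N,\bar y^N)\le\mathbb W(\mu_0,\mu_1). \tag{7}
$$
By Lemma 4, this proves (LS). ∎

## 4. The lower bound

In this section all sums run over $0\le i<N$. For $x\in K_N$ and $f\in C_c^\infty(\mathbb R)$, let $\langle f\rangle_i$ be the mean of $f$ over $[x_i,x_{i+1}]$. Then
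$$
\sum_i|f(x_i)-\langle f\rangle_i|\le\sum_i\int_{x_i}^{x_{i+1}}|f'|\le\|f'\|_{L^1}. \tag{8}
$$
In particular, $\int f\,d(E_Nx)-\int f\,d(P_Nx)=O(1/N)$ uniformly in $x$. So the two embeddings have the same vague limits, and it suffices to treat $P_N$.

**Proof of (LI).** We may assume that the lower limit $\ell$ is finite. Along a subsequence, choose paths $x^N$ with $P_Nx^N(k)=\mu_k^N$ for $k=0,1$ and $\mathcal A_N(x^N)\to\ell^p$. Write $x_i=x_i^N(t)$ and $R_i=R_i(x^N(t))$. Define
$$
(\rho_t^N,j_t^N)=(R_i,\,R_i\dot x_i)\quad\text{on }[x_i,x_{i+1}),
$$
and set both functions to zero elsewhere. Each of these intervals has mass $1/N$, so
$$
\mathcal A(\rho^N,j^N)=\frac1N\sum_i\int_0^1|\dot x_i|^p\,w(R_i)\,dt\le\frac{N+1}N\mathcal A_N(x^N). \tag{9}
$$
By (1), there is a constant $B$ with $\frac1N\sum_i\int_0^1|\dot x_i|^p\,dt\le B^p$ for all $N$. Hölder's inequality and $R_i\le M$ give
$$
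\|j^N\|_{L^1(\Omega)}\le B,\qquad
\|j^N\|_{L^p(\Omega)}^p\le M^{p-1}B^p,\qquad
\int_0^1\max_{i<N}|\dot x_i|\,dt\le BN^{1/p}.
$$
Along a further subsequence, $j^N\rightharpoonup j$ in $L^p(\Omega)$. The first bound implies $j\in L^1(\Omega)$.

*The limit is a curve.* For $\psi\in C_c^\infty(\mathbb R)$, the chain rule gives
$$
\frac1N\sum_i\big[\psi(x_i(t))-\psi(x_i(0))\big]=\int_0^t\frac1N\sum_i\dot x_i\,\psi'(x_i)\,ds .
$$
Replace the point values of $\psi$ and $\psi'$ by their means. By (8),
$$
\Big|\int\psi\rho_t^N-\int\psi\rho_0^N-\int_0^t\!\!\int\psi'j^N\Big|
\le\frac{2\|\psi'\|_{L^1}+BN^{1/p}\|\psi''\|_{L^1}}N\longrightarrow0 .
$$
Thus $\int\psi\rho_t^N$ converges for every $t$ and $\psi$. Since $\int(\rho_t^N)^p\le M^{p-1}$, the sequence $\rho_t^N$ converges weakly in $L^p(\mathbb R)$ for every $t$. Its limit $\rho_t$ satisfies $0\le\rho_t\le M$ and (3), and $\rho_k\,d\xi=\mu_k$ for $k=0,1$.

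In (3), take cutoff functions $\psi\uparrow1$ with $\sup|\psi'|\to0$. As $j\in L^1$, this gives $\int\rho_t=1$. Since $t\mapsto\rho_t$ is weakly continuous, the representative $\rho_t(\xi)=\limsup_n n\int_\xi^{\xi+1/n}\rho_t$ is jointly Borel. Hence $(\rho,j)$ is a curve from $\mu_0$ to $\mu_1$.

*Its action.* Dominated convergence in $t$ gives $\rho^N\rightharpoonup\rho$ in $L^p(\Omega)$. On $L^p(\Omega)^2$, the functional $\mathcal A$ is convex, and it is lower semicontinuous by Fatou's lemma. It is therefore weakly lower semicontinuous, and (9) yields
$$
\mathbb W(\mu_0,\mu_1)^p\le\mathcal A(\rho,j)\le\liminf_N\mathcal A(\rho^N,j^N)\le\ell^p .
$$
This completes the proof of Theorem 1. ∎

**Remark.** Vaguely convergent recovery sequences exist even without moment assumptions. Use (5) only for $1\le i\le N-1$, and set $x_0=x_1-\lambda/(NM)$ and $x_N=x_{N-1}+\lambda/(NM)$. The velocities on the two end cells have $L^p$ norm at most $2\lambda\|V\|_{L^p((0,1)\times(I_1\cup I_{N-1}))}$, which tends to zero. The actions therefore converge as before. Also, $x^N(k)\to\lambda X_k$ at every continuity point of $X_k$, which gives vague convergence of the endpoints. The same diagonal argument then applies.

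## 5. The minimising movement schemes

For Theorem 2 we need recovery sequences whose first endpoint is prescribed.

**Lemma 5.** *There is a constant $C_0$, independent of $N$, such that*
$$
d_N(x,y)\le C_0\|x-y\|_p^{1/p}\qquad\text{for all }x,y\in K_N\text{ with }\|x-y\|_p\le1 .
$$

*Proof.* Let $\varepsilon=\|x-y\|_p\in(0,1]$ and $u_i=y_i+\varepsilon i/N$. The path $\gamma(t)=(1-t^p)x+t^pu$ satisfies
$$
\|\dot\gamma(t)\|_p\le2p\varepsilon t^{p-1},\qquad N(\gamma_{i+1}-\gamma_i)\ge\frac1M+\varepsilon t^p .
$$
The function $s\mapsto\theta(1/s)=s\,m(1/s)$ on $[1/M,\infty)$ is nonnegative and nondecreasing. It is also concave, being a perspective of $m$. Hence $\theta(R_i(\gamma(t)))\ge c\,\varepsilon t^p$ for all $i\le N$, where $c=\min\{\theta(\frac M{M+1}),\theta(M^*)\}>0$. It follows that
$$
d_N(x,u)^p\le\int_0^1\frac{(2p\varepsilon t^{p-1})^p}{(c\,\varepsilon t^p)^{p-1}}\,dt=(2p)^pc^{1-p}\varepsilon .
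$$
The same argument bounds $d_N(y,u)^p$, and the triangle inequality finishes the proof. ∎

**Proposition 6.** *Let $1\le q\le p$, $\mu_0\in\mathcal P_p$ and $\mathbb W(\mu_0,\mu_1)<\infty$. Let $x^N\in K_N$ satisfy $\iota_Nx^N\to\mu_0$ in $W_q$. Then there are $y^N\in K_N$ with $\iota_Ny^N\to\mu_1$ in $W_q$ and*
$$
\limsup_Nd_N(x^N,y^N)\le\mathbb W(\mu_0,\mu_1).
$$

*Proof.* Replacing $\rho_N^*$ by the constant $M^*$ can only increase $d_N$, so we may assume $\rho_N^*\equiv M^*$. Adding a fixed nondecreasing vector $a$ to a path preserves its velocities and does not shrink any gap. Thus, by (1),
$$
d_N(x+a,y+a)\le d_N(x,y). \tag{10}
$$

By Lemma 3(c), $\mu_1\in\mathcal P_p$. Take $\bar x^N,\bar y^N$ as in (7), with convergence in $L^p$.

Let $T_L(\xi)=\max(-L,\min(\xi,L))$. By Lemma 4, $x^N\to X_{\mu_0}$ in $L^q$. Hence, for fixed $L$, the bounded functions $T_Lx^N$ converge to $T_LX_{\mu_0}$ in $L^p$. Choose $L_N\to\infty$ so slowly that $T_{L_N}x^N\to X_{\mu_0}$ in $L^p$, and put
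$$
a^N=x^N-T_{L_N}x^N,\qquad y^N=\bar y^N+a^N .
$$
The vector $a^N$ is nondecreasing, because $\xi\mapsto\xi-T_L(\xi)$ is nondecreasing. Also, $a^N\to0$ in $L^q$. So $y^N\in K_N$, and $\iota_Ny^N\to\mu_1$ in $W_q$ by Lemma 4. By the triangle inequality and (10),
$$
d_N(x^N,y^N)\le d_N(x^N,\bar x^N+a^N)+d_N(\bar x^N,\bar y^N).
$$
The first term tends to zero by Lemma 5, since $x^N-(\bar x^N+a^N)=T_{L_N}x^N-\bar x^N\to0$ in $L^p$. The second term is controlled by (7). ∎

**Proof of Theorem 2.** (i) The moment bound gives $\mu^{(0)}\in\mathcal P_2$. For the distance term, the lower bound is (LI). The upper bound is Proposition 6 when the distance is finite, and is trivial otherwise. The terms $\mathcal F_N$ converge along every $W_q$-convergent sequence, so adding them preserves both bounds.

(ii) By (i) and $J\not\equiv\infty$, we have $\limsup_NJ_N(\mu_N^{(1)})<\infty$. So for large $N$ we can write $\mu_N^{(0)}=\iota_Nx^N$ and $\mu_N^{(1)}=\iota_Ny^N$.

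The mean of $\xi^2$ over $[a,b]$ lies between $(a^2+b^2)/6$ and $(a^2+b^2)/2$. Hence, for either embedding, the second moment of $\iota_Ny$ lies between $\frac16\|y\|_2^2$ and $2\|y\|_2^2$. In particular, $\|x^N\|_2$ is bounded. By (1) and Jensen's inequality,
$$
J_N(\mu_N^{(1)})\ge\frac{w(0)}{2\tau}\|y^N-x^N\|_2^2-2C\|y^N\|_2^\sigma-D .
$$
As $\sigma<2$, the measures $\mu_N^{(1)}$ have bounded second moments. Since $q<2$, a subsequence converges in $W_q$ to some $\mu^{(1)}$ [AGS, Proposition 7.1.5].

By (i), $\mu^{(1)}$ minimises $J$ on $\mathcal P_q$. It also minimises $J$ on $\mathcal P$, because $J=\infty$ outside $\mathcal P_2$ by Lemma 3(c).

Finally, $J(\mu^{(1)})<\infty$. So $\mathcal F(\mu^{(1)})<\infty$, and $\mu^{(1)}$ has density at most $M$, which gives $\mathbb W(\mu^{(1)},\mu^{(1)})=0$. The functional of the next step is therefore finite at $\mu^{(1)}$. All hypotheses now hold along the subsequence, with $\mu_N^{(1)}$ in place of $\mu_N^{(0)}$, and the arguments above apply unchanged to subsequences. Induction and a diagonal argument finish the proof. ∎

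**The case $m\equiv0$.** Here only constant curves and paths have finite action. Statement (LI) reduces to the fact that vague limits of $\iota_Nx^N$ have density at most $M$, which follows from (8) and $R_i\le M$. For (LS), use the constant paths (5). In Proposition 6 take $y^N=x^N$. The schemes in Theorem 2(ii) are stationary for large $N$.

## References

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[CDR] M. Caponi, M. Di Francesco, E. Radici, *The variational formulation of the follow-the-leader model*, arXiv:2611.09781 (2026).

[DFR] M. Di Francesco, S. Fagioli, E. Radici, *Measure solutions, smoothing effect, and deterministic particle approximation for a conservation law with nonlocal flux*, arXiv:2406.03837 (2024).

[DGW] Y. Deng, W. Gangbo, L. Wang, *Convergence of implicit particle methods for Wasserstein gradient flows*, arXiv:2611.32784 (2026).

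[DNS] J. Dolbeault, B. Nazaret, G. Savaré, *A new class of transport distances between measures*, Calc. Var. Partial Differential Equations 34 (2009), 193–231.

[DPR] S. Di Marino, L. Portinale, E. Radici, *Optimal transport with nonlinear mobilities: a deterministic particle approximation result*, Adv. Calc. Var. (2024), doi:10.1515/acv-2022-0076. Section and theorem numbers refer to arXiv:2208.14753.

[DR] M. Di Francesco, M. D. Rosini, *Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit*, Arch. Ration. Mech. Anal. 217 (2015), 831–871.

[LM] S. Lisini, A. Marigonda, *On a class of modified Wasserstein distances induced by concave mobility functions defined on bounded intervals*, Manuscripta Math. 133 (2010), 197–224.

[S] F. Santambrogio, *Optimal Transport for Applied Mathematicians*, Birkhäuser, 2015.

[W] D. H. Wagner, *Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions*, J. Differential Equations 68 (1987), 118–136.
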